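\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact solution of small world networks with directed links and no central site}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the spreading problem on a ring with randomly directed links
and random shortcuts, without routing the shortcuts through a central
site. In the scaling limit we obtain the mean infected fraction for all
values of the parameters, as a convergent series of explicit integrals.
We show that, as long as the spreading lasts, the number of infected
regions at infected fraction $y$ is one plus a Poisson variable with mean
proportional to $y(1-y)$. When no link is blocked this gives the average
shortest path in closed form for any number of shortcuts. In particular
the scaling function of the Newman--Watts model is
$f(x)=\frac14\,{}_2F_2(1,1;\frac32,2;-\frac x2)$, and we bound the
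corrections to it on every finite ring. We also solve the fully random
model with a central site, and show that the effects of blocks and
shortcuts do not combine by the composition rule proposed for it.
\end{abstract}

\maketitle

\section{Introduction}

Many natural and man-made networks are locally ordered and yet have short
paths between distant sites. Watts and Strogatz \cite{ws} modelled this by
a ring with a few random shortcuts. In the version of Newman and Watts
\cite{nw}, which we use, the shortcuts are added and no link is removed. A
basic quantity in such a network is $V(T)$, the mean number of sites within
$T$ steps of a given site. It counts the sites infected by time $T$ when an
infection crosses every available link in one step, and it determines the
distribution of shortest paths.

Real links often work in one direction only. A link pointing the wrong way
acts as a block, and part of the network may then be out of reach.
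Ramezanpour and Karimipour \cite{rk} studied the competition between
blocks and shortcuts. Since the network with random shortcuts seemed
analytically intractable, they followed Dorogovtsev and Mendes \cite{dm}
and let all shortcuts pass through one central site. They calculated the
infected fraction $v_0(t)$ for blocks alone and $s(t)$ for shortcuts alone.
For the two together they proposed the approximation
\begin{equation}\label{rule}
v(t)=s(v_0(t)),
\end{equation}
and they expected it to extend to more complicated networks.

Without the central site the problem is hard even when no link is
directed. Let $N$ sites be joined to their neighbors up to range $\kappa$,
with $x$ shortcuts on average. At low shortcut density the average
shortest path has the form $(N/\kappa)f(x)$ \cite{nw}. Newman, Moore and
Watts \cite{nmw} found the mean-field approximation
\begin{equation}\label{mf}
f_{\rm MF}(x)=\frac{1}{2\sqrt{x^2+2x}}\tanh^{-1}\sqrt{\frac{x}{x+2}} .
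\end{equation}
Barbour and Reinert \cite{br} proved a limit law for the distance as
$x\to\infty$. Such laws also exist for discrete and weighted rings
\cite{br2,kv}, and there are exact relations among the distance
distributions \cite{kas}. The review \cite{newman} records that the average
shortest path has no known exact solution, and we know of none obtained
since.

\subsection{Aim, plan and results}

We solve the network that has random blocks, random shortcuts and no
center. In section II we show that the lengths of the uninfected gaps can
be integrated out exactly. This gives $v(t)$ for all parameters,
Eq.~(\ref{series}). In section III we measure time by the infected
fraction. The number of gaps then becomes a simple process with Poisson
marginals, Eq.~(\ref{KZ}), which gives the law of the whole infection
curve when there are no blocks. In section IV we test the rule
(\ref{rule}). It is exact without blocks, and false whenever blocks and
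shortcuts are both present. There we also solve the model of \cite{rk} at
finite $N$. In section V we obtain
\begin{equation}\label{main}
f(x)=\frac14\int_0^1\frac{1-e^{-2xy(1-y)}}{2xy(1-y)}\,dy ,
\end{equation}
together with its directed version, the result for a fixed number of
shortcuts, and a bound on finite-size corrections.

The closest earlier work is \cite{nmw}. Its authors took the gap lengths to
be uniformly distributed, wrote down the rates at which gaps open and close
on the undirected ring, and eliminated time from the averaged equations.
We take these ideas from them, and the growth-and-merge construction from
\cite{br}. Uniform spacings also survive merging in parking problems and
the additive coalescent \cite{cl}. What we add is a proof that the rates
define an exact Markov process, even with blocks, and the solution of this
process without the mean-field step.

\section{Exact calculation of $v(t)$ with random links and random shortcuts}

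Each link of a ring of $N$ sites is, independently, clockwise with
probability $r$, counterclockwise with probability $\ell$, and
bidirectional otherwise. We add a Poisson number of directed shortcuts,
with mean $M_d$, and an independent Poisson number of undirected ones, with
mean $M_u$. All their ends are independent and uniform. As in \cite{rk}, the
scaling limit is
\begin{equation}
N\to\infty,\qquad N\ell\to\mu,\qquad Nr\to\lambda,\qquad t=T/N .
\end{equation}
We write $M=M_d+2M_u$ and $\sigma=\lambda+\mu$. We call this the two-way
ring and give it the index $\nu=2$. We also treat the one-way ring,
$\nu=1$, in which the infection moves along the ring only clockwise and
meets blocks with density $\mu$.

In the limit the ring is a circle of unit length with the source at $0$.
Points that block clockwise and counterclockwise motion form independent
Poisson processes of intensities $\mu$ and $\lambda$, and shortcuts have
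zero length. Let $Y(t)$ be the length infected by time $t$, and
$v(t)=\langle Y(t)\rangle$. Then $V(Nt)/N\to v(t)$. Indeed, the finitely
many blocks and shortcut ends can be coupled so that their positions
converge. The distance to almost every target is a minimum over finitely
many routes, so it converges too, and the targets at distance exactly $t$
have measure zero.

At any time the uninfected set consists of $k$ arcs, which we call gaps and
list clockwise from the source. Their lengths are $g_1,\dots,g_k$, with sum
$u=1-Y$. A gap has type $(e_+,e_-)$, where $e_+=1$ if a front is moving
into it clockwise and $e_+=0$ otherwise, and $e_-$ refers in the same way
to counterclockwise motion. Gap $i$ shrinks at speed $c_i=e_++e_-$. Let
$F_\pm$ be the total numbers of fronts of the two kinds, and put
\begin{equation}
F=F_++F_-,\qquad R=\mu F_++\lambda F_- .
\end{equation}
Thus $\dot u=-F$. We start with one gap of type $(1,\nu-1)$. Three kinds of
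event can occur, and we give each a weight.
\begin{itemize}
\item \emph{Splitting.} A front enters a shortcut whose exit lies in gap
$i$. That gap, of type $(e_+,e_-)$, is replaced by two gaps of types
$(e_+,\nu-1)$ and $(1,e_-)$. The weight is $MF$.
\item \emph{Closing.} Gap $i$ shrinks to zero while $k\ge2$, and is
deleted. The weight is $c_i$.
\item \emph{Blocking.} A given front meets a block and stops. The weight
is $\mu$ for a clockwise front and $\lambda$ for a counterclockwise one.
\end{itemize}
The process ends if the last gap closes.

The only shortcuts that can still infect anything are those with both ends
in the gaps. These shortcuts, and the blocks inside the gaps, have not been
examined. Between two events the fronts sweep a region determined by the
past, so the independence property of Poisson processes, applied event by
event, shows that they keep their original intensities. Hence each front
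is blocked at rate $\mu$ or $\lambda$, and it finds a shortcut with exit in
a given uninfected element $dz$ at rate $(M_d+2M_u)\,dz=M\,dz$.

A \emph{history} $\omega$ is a sequence of $n$ events, each specified by its
kind and by the gap or front concerned. It fixes the values $k_j,F_j,R_j$
after the $j$th event. It carries no information about the individual
lengths. Let $W(\omega)$ be the product of its weights. Let
$\tau_0,\dots,\tau_n$ be the times spent in its successive states, with sum
$t$, so that
\begin{equation}\label{u}
u=1-\sum_{j=0}^nF_j\tau_j .
\end{equation}
Let $\Delta_k(u)$ be the simplex $\{g_i>0,\ \sum_i g_i=u\}$. In the
coordinates $g_1,\dots,g_{k-1}$ its volume is $u^{k-1}/(k-1)!$.

\emph{For $u>0$, the joint density of the history, the times
$\tau_0,\dots,\tau_{n-1}$ and the gap lengths at time $t$ is}
\begin{equation}\label{density}
\rho=W(\omega)\exp\Big[-\frac M2(1-u^2)-\sum_{j=0}^nR_j\tau_j\Big]
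\qquad\text{\emph{on all of} }\Delta_{k_n}(u).
\end{equation}
\emph{In particular it does not depend on the individual lengths.}

We prove this by induction. At $t=0$ the simplex is a single point and
$\rho=1$. It remains to check a waiting period and the three events.

(i) During a wait $\tau$ the lengths are translated,
$g_i\to g_i-c_i\tau$. No gap closes if and only if $g_i>c_i\tau$ for every
$i$. The translation maps this part of $\Delta_k(u)$ onto the whole of
$\Delta_k(u')$, where $u'=u-F\tau$, and it preserves volume. The total rate
of splitting and blocking is $MFu+R$. The probability that neither occurs
is therefore $\exp[-M(u^2-u'^2)/2-R\tau]$, whatever the lengths are. This
is the factor required by (\ref{density}).

(ii) A blocking multiplies the density by $\mu\,d\tau$ or
$\lambda\,d\tau$ and leaves the lengths unchanged.

(iii) A splitting of gap $i$ at distance $z$ from its first end multiplies
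the density by $MF\,dz\,d\tau$. Replacing $g_i$ by the pair $(z,g_i-z)$ maps
$\{g\in\Delta_k(u),\ 0<z<g_i\}$ bijectively onto $\Delta_{k+1}(u)$, with
unit Jacobian. So the density is multiplied by $MF$ and is constant on the
new simplex.

(iv) Gap $i$ closes during $d\tau$ if $g_i<c_i\,d\tau$. This is a slab of
thickness $c_i\,d\tau$ over the face $g_i=0$, and that face is
$\Delta_{k-1}(u)$. So the density is multiplied by $c_i$ and is constant on
the new simplex. This completes the proof.

We now multiply (\ref{density}) by $u$ and integrate over the simplex. The
result is the solution of the fully random network:
\begin{equation}\label{series}
1-v(t)=\sum_{\omega}\frac{W(\omega)}{(k_n-1)!}
\int (u_+)^{k_n}\,
e^{-\frac M2(1-u^2)-\sum_jR_j\tau_j}\;d\tau_0\cdots d\tau_{n-1}.
\end{equation}
Here $u$ is given by (\ref{u}), $u_+=\max(u,0)$, and the integral runs over
$\tau_j\ge0$ with $\sum_{j=0}^n\tau_j=t$. All terms are nonnegative. A
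network with $m$ shortcuts and $b$ blocks has at most $2m+b$ events. The
terms with $n>n_0$ therefore add up to at most ${\rm Prob}(2m+b>n_0)$. Since
$m$ and $b$ are Poisson variables, the series converges faster than
exponentially, uniformly in $t$. Its limit as $t\to\infty$ gives the mean
size $v^{\rm acc}=v(\infty)$ of the accessible world. (Reference \cite{rk}
evaluates this size at $t=\frac12$ instead.)

Equation (\ref{density}) also shows that $u$ and the list of gap types form
a Markov process. The rate of an event is its weight times the ratio of the
new simplex volume to the old one:
\begin{equation}\label{rates}
\text{gap $i$ splits: }\frac{MFu}{k},\qquad
\text{gap $i$ closes: }\frac{c_i(k-1)}{u},\qquad
\text{a front stops: }\mu\text{ or }\lambda .
\end{equation}

\section{The long range connections and the number of gaps}

Summing (\ref{rates}) over the gaps, we see that $k$ increases at rate
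$MFu$ and decreases at rate $F(k-1)/u$. Both rates contain the factor $F$,
which is the speed of infection. We therefore use the infected fraction
$y=1-u$ as the clock, $dy=F\,dt$, and write $K(y)$ for the number of gaps.
As long as $F>0$, the rates per unit $y$ are
\begin{equation}\label{yrates}
K\to K+1:\quad M(1-y),\qquad\qquad K\to K-1:\quad\frac{K-1}{1-y}.
\end{equation}
They involve neither the gap types nor $\lambda$ and $\mu$.

This process has a static description. Scatter points $(\alpha,\beta)$ on
the triangle $0<\alpha<\beta<1$ as a Poisson process of intensity $M$, and
let
\begin{equation}
Z(y)=\#\{(\alpha,\beta):\ \alpha\le y<\beta\}.
\end{equation}
New intervals $[\alpha,\beta)$ begin at rate $M(1-y)$. Given the past, the
right ends of the intervals covering $y$ are independent and uniform on
$(y,1)$, so each of these intervals ends at rate $1/(1-y)$. Hence $1+Z$
starts at $1$ and has the rates (\ref{yrates}). \emph{As processes in $y$,
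until the spreading stops,}
\begin{equation}\label{KZ}
K(y)\overset{\rm law}{=}1+Z(y),\qquad
Z(y)\sim{\rm Poisson}\big(My(1-y)\big).
\end{equation}

If there are no blocks, every gap has $\nu$ fronts and $F=\nu K$. The time
needed to infect a fraction $y$ is then, jointly for all $y$,
\begin{equation}\label{ty}
t(y)\overset{\rm law}{=}\frac1\nu\int_0^y\frac{dz}{1+Z(z)} .
\end{equation}
The infection curve $Y(t)$ is the inverse function, so (\ref{ty}) gives its
complete law.

Equation (\ref{ty}) also holds for fixed numbers $m_d$ and $m_u$ of directed
and undirected shortcuts. In that case we build $Z$ as follows. Each
undirected shortcut gives the interval between its two ends. Each directed
shortcut gives the interval from its entrance to its exit, provided the
entrance has the smaller coordinate. For Poisson numbers of shortcuts this
produces intensity $M_d+2M_u$ on the triangle, as required. Now take the
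average of any bounded functional of either side of (\ref{ty}), and multiply
it by $e^{M_d+M_u}$. Both results are power series in $M_d$ and $M_u$, and
comparing their coefficients proves the claim. For example, with exactly
$m$ undirected shortcuts,
\begin{equation}\label{binom}
Z(y)=Z_m(y)\sim{\rm Binomial}\big(m,\,2y(1-y)\big).
\end{equation}

Blocks are equally easy to include on the one-way ring. There each gap has
one front or none. Splitting and closing do not change the number of gaps
with no front. Blocking raises it by one, at the constant rate $\mu$ per
unit $y$. Thus
\begin{equation}\label{oneway}
F(y)\overset{\rm law}{=}1+Z(y)-\Pi(y),
\end{equation}
where $\Pi$ is an independent Poisson counting process of rate $\mu$. The
size of the accessible world is the first zero $y^*$ of this process, or $1$
if it has no zero. For $y<y^*$ we have $t(y)=\int_0^ydz/F(z)$.

\section{The spreading effect of blocks and shortcuts together}

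\subsection{The network without a center}

In the rule (\ref{rule}), $s$ is the infected fraction on a one-way ring
with the given shortcuts and no blocks. For the two-way ring and
$t\le\frac12$,
\begin{equation}
v_0(t)=\frac{1-e^{-\mu t}}{\mu}+\frac{1-e^{-\lambda t}}{\lambda}.
\end{equation}
Without blocks, (\ref{ty}) gives $v(t)=s(2t)$. So in that case the rule is
exact even without a center.

With blocks we expand in $t$. Before the fourth event we have $F\le8$, so
for small $t$ the rates (\ref{rates}) are smooth and bounded. A fourth event
occurs by time $t$ with probability $O(t^4)$. The first three Taylor
coefficients of $v$ can therefore be found by applying the generator
$\mathcal L$ of the process to $y=1-u$. We have
\begin{equation}
\mathcal Ly=F,\qquad
\mathcal LF=2MuF-R-\frac{k-1}{u}\sum_ic_i^2 .
\end{equation}
In the initial state $\mathcal LF=4M-\sigma$, and
\begin{gather}
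\mathcal L(uF)=4M-\sigma-4,\qquad
\mathcal LR=2M\sigma-\lambda^2-\mu^2,\nonumber\\
\mathcal L\Big(\frac{k-1}{u}\sum_ic_i^2\Big)=16M .
\end{gather}
Hence
\begin{equation}
v(t)=2t+(4M-\sigma)\frac{t^2}{2}
+(8M^2-24M-4M\sigma+\lambda^2+\mu^2)\frac{t^3}{6}+O(t^4).
\end{equation}
Setting $\lambda=\mu=0$ gives $s(z)=z+Mz^2/2+(M^2-3M)z^3/6+O(z^4)$.
Substituting $z=v_0(t)$, we find
\begin{equation}\label{fail}
v(t)-s(v_0(t))=\tfrac13M\sigma\,t^3+O(t^4).
\end{equation}
The rule therefore fails whenever both blocks and shortcuts are present.

The error at late times can be of order one. On the one-way ring let
$M\to\infty$ with $\mu/M\to\theta>0$. We show that
\begin{equation}\label{acc}
v^{\rm acc}\to\big[(1-\theta)_+\big]^2 .
\end{equation}
This is the kind of threshold familiar from percolation on small world
networks \cite{mn}. In (\ref{oneway}), $Z$ is a difference of two Poisson
counting processes. By the law of large numbers $F(y)/M$ tends in
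probability to $y(1-\theta-y)$, uniformly in $y$. So for any $\epsilon>0$,
with probability tending to one, $y^*$ lies within $\epsilon$ of $0$ or of
$(1-\theta)_+$. This settles the case $\theta\ge1$.

For $\theta<1$ consider the interval $[0,\epsilon]$. There $F$ steps up at a
rate between $M(1-\epsilon)$ and $M$. It steps down at a rate between $\mu$
and $\mu+2M\epsilon/(1-\epsilon)$ provided $Z\le2M\epsilon$, which holds
with probability tending to one. A walk that starts at $1$, with down and
up rates in the ratio $\theta'<1$, ever reaches $0$ with probability
$\theta'$. Comparing $F$ with the two extreme walks gives
${\rm Prob}(y^*\le\epsilon)=\theta+O(\epsilon)+o(1)$, and (\ref{acc})
follows.

The rule (\ref{rule}) misses this transition. On the one-way ring
$v_0\le1/\mu$. Also $d\langle F\rangle/dt\le M\langle F\rangle$, which gives
$s(z)\le(e^{Mz}-1)/M$. So the rule predicts $v^{\rm acc}\to0$ for every
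$\theta>0$.

\subsection{The network with a center}

In the model of \cite{rk} each site has a spoke into the center with
probability $p$, a spoke out of it with probability $q$, and otherwise no
spoke. A passage through the center takes one step. We now calculate $V(T)$
for all $N,p,q,r,\ell$ and $T\ge1$.

Fix a target $j\ne0$, and let $d_0$ be its distance from $0$ using ring
links only. Let $A$ be the ring distance from $0$ to the nearest inward
spoke, and $B$ the ring distance from the nearest outward spoke to $j$. The
target is uninfected at time $T$ if and only if $d_0>T$ and $A+B\ge T$.

Two independent arcs lead from $0$ to $j$. One has $j$ links, each blocked
with probability $\ell$. The other has $N-j$ links, each blocked with
probability $r$. Consider an arc of $n$ links with blocking probability
$w$. If it contains a block, let $\xi$ and $\eta$ count the consecutive open
links at its source end and its target end. Define
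\begin{align}
G_{n,w}(a,b)={}&[n>T]\,(1-w)^n(1-p)^a(1-q)^b\nonumber\\
&+\sum_{\xi+\eta\le n-1}w^{1+[\xi+\eta<n-1]}(1-w)^{\xi+\eta}
(1-p)^{\min(a,\xi)}(1-q)^{\min(b,\eta)},
\end{align}
where $\xi,\eta\ge0$, and $[\,\cdot\,]$ is $1$ if the condition holds and
$0$ otherwise. The first term covers an open arc that is too long to be
crossed in $T$ steps, and the sum covers blocked arcs.

Suppose $d_0>T$ and $a+b<T$. Then no site is both within $a$ steps from $0$
and within $b$ steps of reaching $j$. The conditions on inward and outward
spokes thus concern different sites, and for $a,b\ge-1$,
\begin{align}
H_j(a,b)&:={\rm Prob}(d_0>T,\ A>a,\ B>b)\nonumber\\
&=(1-p)^{[a\ge0]}(1-q)^{[b\ge0]}\,
G_{j,\ell}(a_+,b_+)\,G_{N-j,r}(a_+,b_+).
\end{align}
We split the event $A+B\ge T$ according to the value of $A$ and obtain
\begin{equation}\label{hub}
V(T)=N-\sum_{j=1}^{N-1}\Big\{H_j(T-1,-1)
+\sum_{a=0}^{T-1}\big[H_j(a-1,T-1-a)-H_j(a,T-1-a)\big]\Big\}.
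\end{equation}
For $r=1$ and $\ell=0$ this reduces to the function $S(T)$ of \cite{rk}.

To test the rule, take the scaling limit with $Np\to M_i$ and $Nq\to M_o$.
The length $X_a$ reached along the ring by time $a$ has mean $v_0(a)$ and
mean square $4a^2+O(a^3)$. Therefore
\begin{equation}
{\rm Prob}(A\le a)=1-\langle e^{-M_iX_a}\rangle
=2M_ia-(\tfrac12M_i\sigma+2M_i^2)a^2+O(a^3),
\end{equation}
and the same holds for $B$ with $M_o$. For a fraction $1-2t$ of the targets
both arcs are longer than $t$, and ${\rm Prob}(A+B\le t)$ is the convolution
of these two laws. The other targets contribute only $O(t^4)$ to $v-v_0$,
since each needs a block and two spokes within distance $t$. So
\begin{equation}
v-v_0=M_iM_o\Big[2t^2-\big(4+\tfrac43(M_i+M_o)+\tfrac23\sigma\big)t^3\Big]
+O(t^4).
\end{equation}
The function $s$ of \cite{rk} is
\begin{equation}
s(z)=1-(1-z)\frac{M_ie^{-M_oz}-M_oe^{-M_iz}}{M_i-M_o}.
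\end{equation}
Expanding $s(v_0)-v_0$ gives the same expression with $\sigma$ in place of
$\frac23\sigma$. Hence
\begin{equation}
v(t)-s(v_0(t))=\tfrac13M_iM_o\,\sigma\,t^3+O(t^4),
\end{equation}
and the rule is not exact in its original setting either.

\section{Static properties}

In this section there are no blocks. For a given network, the distance $D$
from the source to a uniform target has distribution function $Y(t)$. So
$D$ is distributed as $t(y)$ with $y$ uniform, and (\ref{ty}) gives
\begin{equation}\label{mean}
\langle D\rangle=\frac1\nu\int_0^1(1-y)\Big\langle\frac1{1+Z(y)}\Big\rangle dy
=\frac1{2\nu}\int_0^1\Big\langle\frac1{1+Z(y)}\Big\rangle dy .
\end{equation}
The second step uses the fact that $Z(y)$ and $Z(1-y)$ have the same
distribution. Comparing with (\ref{ty}) at $y=1$, we see that the mean time
to infect the whole network is exactly $2\langle D\rangle$.

A Poisson variable $Z$ of mean $\zeta$ has
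$\langle1/(1+Z)\rangle=(1-e^{-\zeta})/\zeta$. We also have
$\int_0^1y^n(1-y)^ndy=n!^2/(2n+1)!$. For any mixture of directed and
undirected shortcuts we thus obtain
\begin{align}\label{closed}
\langle D\rangle&=\frac1{2\nu}\int_0^1\frac{1-e^{-My(1-y)}}{My(1-y)}\,dy
=\frac1{2\nu}\sum_{n\ge0}\frac{(-M)^n\,n!^2}{(n+1)!\,(2n+1)!}\nonumber\\
&=\frac1{2\nu}\,{}_2F_2\Big(1,1;\frac32,2;-\frac M4\Big).
\end{align}
The Newman--Watts model is the case $\nu=2$, $M=2x$, which is
Eq.~(\ref{main}).

The mean-field function (\ref{mf}) equals
$\frac14\int_0^1dy/[1+2xy(1-y)]$. It is therefore what one gets from
(\ref{mean}) by replacing $Z$ with its mean. By Jensen's inequality,
$f(x)>f_{\rm MF}(x)$ for every $x>0$. For small $x$,
\begin{equation}
f(x)=\frac14-\frac{x}{24}+\frac{x^2}{180}-\frac{x^3}{1680}+\cdots,
\end{equation}
whereas $f_{\rm MF}=\frac14-\frac x{12}+\cdots$.

For large $M$ we substitute $w=y(1-y)$ in (\ref{closed}) and find
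\begin{equation}
\nu M\langle D\rangle=\int_0^{1/4}(1-e^{-Mw})\Big[\frac1w+\psi(w)\Big]dw,
\qquad \psi(w)=\frac{(1-4w)^{-1/2}-1}{w}.
\end{equation}
The term $1/w$ gives $\ln(M/4)+\gamma$ up to an exponentially small error,
where $\gamma$ is Euler's constant. Since $\int_0^{1/4}\psi\,dw=\ln4$ and
$\psi(0)=2$, the other term gives $\ln4-2/M+O(M^{-2})$. Hence
\begin{equation}
f(x)=\frac1{4x}\Big[\ln2x+\gamma-\frac1x+O(x^{-2})\Big].
\end{equation}
The first two terms agree with the mean of the limit law in \cite{br}.

Now let the two-way ring have exactly $m$ undirected shortcuts, and write
$f_m$ for $\langle D\rangle$. A binomial variable with parameters $m$ and
$w$ has $\langle1/(1+Z)\rangle=\frac1{m+1}\sum_{j=0}^m(1-w)^j$. From
(\ref{binom}) and (\ref{mean}),
\begin{equation}\label{fm}
f_m=\frac1{4(m+1)}\sum_{j=0}^mI_j,\qquad
I_j=\int_0^1[1-2y(1-y)]^jdy .
\end{equation}
Integration by parts gives $(2j+1)I_j=1+jI_{j-1}$, with $I_0=1$. The first
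values are
\begin{equation}
f_0=\frac14,\quad f_1=\frac5{24},\quad f_2=\frac8{45},\quad
f_3=\frac{13}{84},\quad f_4=\frac{863}{6300}.
\end{equation}
We recall unpublished values for $m\le2$, due to Strang and Eriksson, being
quoted in connection with \cite{nmw}, with $131/720$ for $m=2$. We have not
been able to confirm that source. Since the value differs from ours, we
check $f_2$ by an independent calculation.

Give the four arcs between the shortcut ends independent unit exponential
lengths $a,b,c,d$. The integral of the distance over all pairs of points is
homogeneous of degree three, so we must divide its mean by
$\langle(a+b+c+d)^3\rangle=120$. With probability $\frac23$ the shortcuts do
not cross. The network is then two loops $a$ and $c$ joined by the arcs $b$
and $d$. With $e=b+d$ the integral is
\[
\tfrac14(a^3+c^3+e^3)+\tfrac12\big[ae(a+e)+ce(c+e)+ac(a+c)\big]
+2ac\min(b,d),
\]
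and its mean is $22$.

Otherwise the network is four parallel arcs between two junctions. Pairs
within arc $a$ contribute $a^3/3-[(a-\min(b,c,d))_+]^3/12$, with mean
$\frac{13}8$. For an ordered pair of different arcs, the four distances from
the two points to the junctions become independent unit exponentials. Each
point is at mean distance $\frac12$ from its nearer junction. With
probability $\frac12$ these junctions differ, which adds the minimum of four
unit exponentials. Such a pair of arcs thus contributes $1+\frac18$, and the
total is $4\cdot\frac{13}8+12\cdot\frac98=20$. Therefore
$f_2=(\frac23\cdot22+\frac13\cdot20)/120=8/45$, as predicted.

Finally we return to finite networks. Take an undirected ring of $N$ sites
and range $\kappa$, with $m$ undirected shortcuts of unit length whose ends
are independent and uniform. Let $\bar d$ be the mean distance between two
independent uniform sites. \emph{For all $N$, $\kappa$ and $m$,}
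\begin{equation}\label{finite}
\frac N\kappa f_m-1\;\le\;\bar d\;\le\;\Big(\frac N\kappa+8m\Big)f_m+1 .
\end{equation}

To prove this we first count the shortcuts on a shortest path in the
continuum model, with $\nu=2$ and $M=2x$. Label each front by the number of
shortcuts on its route, and let $\bar h(y)$ be the average label of the $2K$
fronts. The proof of (\ref{density}) is unchanged if the history also
records which front caused each splitting, with weight $M$ for each front.
So that front is uniform among all fronts, and a closing gap is uniform
among all gaps. A closing therefore leaves $\bar h$ unchanged on average. A
splitting adds two fronts of mean label $\bar h+1$, and so raises $\bar h$
by $1/(K+1)$ on average.

All fronts have the same speed. The number $h$ of shortcuts on the shortest
path to a uniform target therefore has mean
\begin{equation}
\langle h\rangle=\int_0^1\langle\bar h(y)\rangle dy
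=2x\int_0^1(1-y)^2\Big\langle\frac1{2+Z(y)}\Big\rangle dy .
\end{equation}
We multiply by $e^x$ and compare coefficients of $x^m$. Using
$2+Z_{m-1}\ge1+Z_m$ and (\ref{mean}), we get
\begin{equation}\label{hops}
\langle h\rangle_m=2m\int_0^1(1-y)^2\Big\langle\frac1{2+Z_{m-1}(y)}\Big\rangle dy
\le4mf_m .
\end{equation}

Now couple the two models by sending each point $z$ of the circle to the
site $\lfloor Nz\rfloor$. Two points at arc distance $\delta$ go to sites
whose separation $n$ satisfies $|n-N\delta|<1$. The distance
$\lceil n/\kappa\rceil$ between these sites along the ring then differs from
$N\delta/\kappa$ by at most $1$. A discrete path with $h'$ shortcuts has
$h'+1$ ring segments, so its length is at least
$h'+ND/\kappa-(h'+1)=ND/\kappa-1$. Conversely, the continuum shortest path
gives a discrete path of length at most $ND/\kappa+2h+1$. Averaging and
using (\ref{hops}) proves (\ref{finite}).

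For a Poisson number of shortcuts the same argument gives (\ref{finite})
with $x$ and $f(x)$ in place of $m$ and $f_m$. Apart from one step, the
relative error of $\bar d=(N/\kappa)f(x)$ is thus at most $8\kappa x/N$,
however many shortcuts there are.

\section{Conclusion}

A central site is not needed to make a directed small world network
solvable. The lengths of the uninfected gaps stay uniformly distributed,
and the number of gaps, as a function of the infected fraction, follows a
law that does not depend on the blocks. From these two facts we obtained
the infected fraction of the fully random network, the law of the infection
curve without blocks, and the exact average shortest path for any number of
shortcuts. We also found that composing the separate effects of blocks and
shortcuts is only an approximation, with or without a center, and that it
can miss a percolation transition.

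For the two-way ring with blocks our solution is the series
(\ref{series}), which we have not summed in closed form. At a finite
density of shortcuts we have only the bounds (\ref{finite}). The argument
relies on gaps being intervals, and we do not know an extension to lattices
of higher dimension.

\end{document}
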